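\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Simulation of Long-Range Potts Chains in a Growth Ensemble with Provable Dynamic Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a Monte Carlo method which performs a random walk in the number of spins present, the missing spins being replaced by Gaussian variables. For the $q$-state Potts ring with $1/r^{1+\sigma}$ interactions, $0<\sigma<1$, we prove that the dynamic exponent can be brought arbitrarily close to its ideal random walk value $z=1$. This holds for every $q$ and every temperature, first-order transitions included. The weights are learned in polynomial time, and a sweep costs $L$ operations up to logarithms. The method also yields independent equilibrium samples and the partition function in polynomial time.
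\end{abstract}

\maketitle

At a first-order transition, a canonical simulation has to cross a free-energy barrier which grows with the lattice size $L$. The usual remedy is a random walk in energy \cite{BN,WL}, preferably driven by cluster updates \cite{JK}. Reynal and Diep \cite{RD} built such an algorithm for the long-range Potts chain, at a cost $O(L\ln L)$ per sweep. They measured tunneling times $\tau\sim L^z$ with $z=0.89(1)$, $1.11(1)$ and $1.05(1)$ for three choices of $(q,\sigma)$, to be compared with $z=1$ for an ideal walk. Later work reduced the cost of a sweep to $O(L)$ \cite{FT}, optimized the weights \cite{Wu}, and gave up detailed balance \cite{VL}. The dynamic exponents, however, remain fits. A walk in energy must pass through mixed-phase states, and in short-range models droplet formation brings back an exponential slowing down at large sizes \cite{NH}.

Rigorous results leave this problem open. Polynomial algorithms are known for $q=2$ \cite{JS} and at high temperature \cite{highT}. Guarantees for chains at all temperatures \cite{chains} assume $\sigma>1$, where there is no transition. On general graphs the Potts ferromagnet with $q\ge3$ is \#BIS-hard \cite{GJ}, and the best bound we know of is $\exp(L^{2/3+o(1)})$ \cite{LY}. To our knowledge, no polynomial bound has been published for the chain with $q\ge3$ at its transition, which is of first order for small $\sigma$ \cite{BCC}.

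In this Letter, we prove such a bound, with an essentially ideal exponent. Our walk changes phase by erasing the chain and growing it again. A step adds or removes one spin, and a sweep is $L$ steps. Let $\cA,\cA'$ be disjoint sets of configurations, each of Gibbs probability at least $P$, for instance the two peaks of the energy histogram. As in \cite{RD}, the tunneling time $\tau$ is half the long-run mean duration of a round trip between them. Throughout, $q\ge2$, $0<\sigma<1$, $\beta>0$, and $L$ is even. Constants $C,c$ do not depend on $L$ and are uniform for bounded $\beta$.

\begin{theorem}\label{t1}
Let $\omega=(q-1)(2-\sigma)^2/8$.
(i) The partition function $Z$ can be estimated to relative error $\epsilon$, with probability at least $3/4$, in $CL^{2+\omega}\epsilon^{-2}$ steps.
(ii) Given $Z$ within a factor $2$, the walk with the explicit weights (\ref{W}) has $\tau\le CP^{-2}L^{1+\omega}$ sweeps.
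(iii) It produces independent samples, within total variation $\epsilon\le1/2$ of the Gibbs law, in $CL^{2+\omega}\ln(1/\epsilon)$ expected steps each.
\end{theorem}

\begin{theorem}\label{t2}
For every $\eta>0$, a table of corrections to the weights can be computed in time polynomial in $L$ such that, with probability at least $1-1/L$,
$$\tau\le C_\eta\,P^{-2}L^{1+\eta}\ \text{sweeps}.$$
Whatever the table, complete configurations are visited with their Gibbs weights.
\end{theorem}

The walk itself is that of Sinclair and Jerrum \cite{SJ}; see \cite{Roh} for its behavior with imperfect weights. We also use population chain growth \cite{Gr}, and the idea of guiding it by a tractable approximation of the missing variables \cite{LHV}. The new ingredient is that reflection positivity \cite{FILS} turns a Gaussian guide into a rigorous upper bound which loses only a power of $L$. We then show that a table of polynomial size recovers nearly all of this loss. No simulations are reported.

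\paragraph{Algorithm}
We place the $q$ spin values at the vertices of a regular simplex $S\subset\mathbb R^d$, $d=q-1$, centered at the origin and with edges of length $\sqrt2$. The energy of a ring of $L$ spins is
$$E(s)=\sum_{x<y}J(x-y)(1-\delta_{s_x,s_y})=\tfrac12\ip{s}{As},$$
where $A$ is the Laplacian matrix of the couplings, acting on each component. The quadratic form extends $E$ to all real fields. Periodic images are summed, so that for $0<r<L$
\begin{equation}\label{J}
J(r)=\sum_{j\in\mathbb Z}|r+jL|^{-1-\sigma}
=\int_0^\infty\!\!\rho(dt)\,[e^{-tr}+e^{-t(L-r)}],
\end{equation}
with $\rho(dt)=t^\sigma dt/[\Gamma(1+\sigma)(1-e^{-tL})]$. We write $Z=\sum_se^{-\beta E(s)}$ and $\pi=e^{-\beta E}/Z$.

Set $\mu=1/[(1+\beta)L]$, $B=A+\mu$, $G=B^{-1}$ and $H(\phi)=\frac12\ip{\phi}{B\phi}$. On $S^L$, $H-E$ is constant. Hence $Y=\sum_se^{-\beta H(s)}$ is a known multiple of $Z$, with $Z/2\le Y\le Z$.

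A \emph{prefix} $u$ assigns values to the sites $1,\dots,n$. Let $G_n$ be the block of $G$ on these sites, $B_n$ the block of $B$ on the other $L-n$ sites, and $J_n$ the matrix $J(x-y)$, $x>n\ge y$. Letting the missing spins relax as real variables gives
$$H_n(u)=\min_\phi H(u,\phi)=\tfrac12\ip{u}{G_n^{-1}u},$$
the minimizer being $h(u)=B_n^{-1}J_nu$. If $u$ has length $\ell$ and $(u,v)$ has length $n$, completing the square gives
\begin{equation}\label{square}
H_n(u,v)=H_\ell(u)+H_n\big(0,v-h(u)\big),
\end{equation}
where $h(u)$ is restricted to the sites of $v$.

Our ensemble consists of all prefixes $u\in S^n$, $0\le n\le L$, with weights
\begin{equation}\label{W}
W(u)=\lambda^{-n}e^{-\beta H_n(u)},\qquad \tfrac12\le\lambda^L/Z\le2 .
\end{equation}
In one step the walk either deletes the last spin of $u$ or appends a spin $a\in S$, with probabilities proportional to $W(u)$ and $W(u,a)$ respectively. Only deletion is possible at $n=L$, and only addition at $n=0$. This is the reversible walk on the tree of prefixes in which the edge from $u$ to its parent has conductance $W(u)$. A complete configuration therefore has stationary weight $W(s)\propto\pi(s)$. This remains true if the weights of shorter prefixes are modified in any way.

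Two auxiliary procedures complete the method. The first is a population algorithm for sums of the form
\begin{equation}\label{T}
T=\sum_{v\in S^{L-\ell}}e^{-\beta H(0,v-\psi)},
\end{equation}
where $\psi$ is a real field. Start from $M$ copies of the zero prefix of length $\ell$, and $\hat Y_\ell=1$. At length $n$, form the $qM$ extensions by $a-\psi_{n+1}$, $a\in S$, and give each the weight $e^{-\beta(H_{n+1}-H_n)}$. Multiply $\hat Y_n$ by the total weight divided by $M$ to get $\hat Y_{n+1}$. Then draw $M$ independent extensions in proportion to their weights. The output is $\hat Y_L$. For $\ell=0$, $\psi=0$ it estimates $Y$, and so fixes $\lambda$.

The second procedure corrects the weights. For $0<n<L$ define $X(u)=\sqrt\beta\,B_n^{-1/2}J_nu$ and
$$f(X)=Z^{n/L-1}\sum_{v\in S^{L-n}}e^{-|\sqrt\beta B_n^{1/2}v-X|^2/2}.$$
Let $w(u)=Z^{-n/L}e^{-\beta H_n(u)}$, which is within a factor $2$ of $W(u)$. By (\ref{square}), the Gibbs probability of a prefix is
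\begin{equation}\label{marg}
\pi(u)=(Z/Y)\,w(u)\,f(X(u)).
\end{equation}
Thus $f$ is the factor missing from the Gaussian weights. We shall tabulate it on a grid, each entry being a sum of the form (\ref{T}).

\paragraph{Analytical results}
We begin with the chessboard estimate of \cite{FILS}, whose short proof we recall. For finite nonzero positive measures $\nu_x$ on $\mathbb R^d$, let $\cZ(\nu_1,\dots,\nu_L)=\int e^{-\beta E(\phi)}\prod_x\nu_x(d\phi_x)$.

\begin{lemma}\label{chess}
$\cZ(\nu_1,\dots,\nu_L)\le\prod_x\cZ(\nu_x,\dots,\nu_x)^{1/L}$.
\end{lemma}

\begin{proof}
Cut the ring into two halves and number each from the same cut. The matrix $J(x+y-1)$, $1\le x,y\le L/2$, which couples them is positive semidefinite by (\ref{J}). Hence $e^{-\beta E}$ is a positive semidefinite kernel in the two half configurations. By the Cauchy--Schwarz inequality, $\cZ$ is at most the geometric mean of the two values obtained by reflecting either half onto the other.

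Normalize the measures so that each homogeneous $\cZ$ equals $1$. Among all assignments of these measures to the sites, repetitions allowed, take a maximizer of $\cZ$ with the longest run of equal measures. Its reflections are maximizers too. Reflecting at an end of the run turns its length $r$ into at least $\min(2r,L)$. So $r=L$, and the maximum is $1$.
\end{proof}

Define $K_n=[\det B_n/(\det B)^{1-n/L}]^{d/2}$, with $K_L=1$, and $K=\max_nK_n$. The next inequality underlies all our bounds.

\begin{lemma}\label{key}
For $0\le\ell\le n\le L$ and every real field $\psi$,
$$\sum_{v\in S^{n-\ell}}e^{-\beta H_n(0,v-\psi)}\le K_n\,Z^{(n-\ell)/L}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{chess} with the point mass at $0$ for $x\le\ell$, the counting measure on $S-\psi_x$ for $\ell<x\le n$, and Lebesgue measure for $x>n$. Multiply each measure by $e^{-\beta\mu|\phi|^2/2}$. After Gaussian integration, the left side is the desired sum times $\det(\beta B_n/2\pi)^{-d/2}$.

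On the right side, a ring of point masses gives $1$. A ring of copies of $S-\psi_x$ gives at most $Z$, because $E$ is invariant under a uniform shift. A Gaussian ring gives $\det(\beta B/2\pi)^{-d/2}$. The powers of $\beta/2\pi$ cancel.
\end{proof}

The cases $n=L$ and $\ell=0$ give, respectively,
\begin{equation}\label{two}
f(X)\le1\ \text{ for all }X,\qquad\sum_{u\in S^n}w(u)\le K .
\end{equation}

\begin{lemma}\label{det}
$K\le CL^{\omega}$.
\end{lemma}

\begin{proof}
The eigenvalues of $A$ are the values at $k\in(2\pi/L)\mathbb Z$ of $\hat A(k)=2\sum_{r\ge1}r^{-1-\sigma}(1-\cos kr)$. For $|k|<2\pi$, the expansion of the polylogarithm \cite{DLMF} shows that $\hat A$ is a positive multiple of $|k|^\sigma$ plus an analytic function of order $k^2$. Hence $\hat A(k)=|1-e^{ik}|^\sigma b(k)$, with $b$ positive, even and Lipschitz on the circle. Let $b_j$ be the Fourier coefficients of $\ln b$. The product of $|1-e^{ik}|$ over the nonzero modes equals $L$, and the Riemann sum of $\ln b$ is $Lb_0+O(1)$. Therefore
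\begin{equation}\label{lower}
\det B\ge c\,\mu L^\sigma e^{Lb_0}.
\end{equation}

Let $m=L-n$ and let $\mathsf T$ be the $m\times m$ Toeplitz matrix with symbol $\hat A$. We have $B_n\le\mathsf T+\mu$ entrywise. Along the segment joining these matrices, every matrix is positive definite with nonpositive off-diagonal entries, and so has a nonnegative inverse. The determinant thus increases along the segment, and
$$\det B_n\le\det(\mathsf T+\mu)\le e^{\mu\,{\rm tr}\,\mathsf T^{-1}}\det\mathsf T\le C\det\mathsf T .$$
Here we used ${\rm tr}\,\mathsf T^{-1}\le m\int_{-\pi}^{\pi}dk/(2\pi\hat A)\le Cm$, valid for $\sigma<1$.

By the strong Szeg\H o theorem in its monotone form \cite{Simon}, a positive symbol whose logarithm has Fourier coefficients $c_j$ has an $m\times m$ determinant at most $\exp(mc_0+\sum_{j\ge1}j|c_j|^2)$. Apply this to $\alpha^{-\sigma/2}|1-\alpha e^{ik}|^\sigma b(k)\ge\hat A(k)$, with $\alpha=1-1/L$. Then $c_0=b_0+O(1/L)$ and $c_j=b_j-\sigma\alpha^j/(2j)$. Since $\sum j^2b_j^2<\infty$, we get $\sum_{j\ge1}jc_j^2\le(\sigma^2/4)\ln L+C$. Hence $\det B_n\le Ce^{mb_0}L^{\sigma^2/4}$. With (\ref{lower}), this gives $K_n^{2/d}\le CL^{\sigma^2/4+1-\sigma}=CL^{(2-\sigma)^2/4}$.
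\end{proof}

We now turn to tunneling times. For a reversible walk, the long-run mean round trip between two sets lasts twice the sum of the conductances times the effective resistance between the sets. By Thomson's principle, that resistance is at most the energy of any unit flow \cite{LP}. Send a flow from $\cA$ to the empty prefix and on to $\cA'$, distributed at its ends as $\pi(\cdot|\cA)$ and $\pi(\cdot|\cA')$. Its magnitude on the edge from $u$ to its parent is at most $\pi(u)/P$. For any choice of weights, therefore,
\begin{equation}\label{tau}
\tau\le\frac1{P^2}\sum_uW(u)\;\sum_u\frac{\pi(u)^2}{W(u)}\quad\text{steps},
\end{equation}
where the sums run over nonempty prefixes. By (\ref{marg}) and (\ref{two}), the weights (\ref{W}) satisfy $\sum W\le2LK$ and $\pi(u)\le4W(u)$. Hence $\tau\le8L^2K/P^2$ steps, which proves Theorem \ref{t1}(ii).

\begin{lemma}\label{pop}
For $\epsilon\le1$ and $M\ge8LK/\epsilon^2$, the population algorithm gives $|\hat Y_L-T|\le\epsilon Z^{1-\ell/L}$ with probability at least $3/4$.
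\end{lemma}

\begin{proof}
For a member of length $n$, let $V$ be the sum of $e^{-\beta(H-H_n)}$ over its completions. By (\ref{square}) and Lemma \ref{key}, $V\le Z^{1-n/L}$. Let $U_n$ be $\hat Y_n$ times the population average of $V$. The resampling rule makes $U_n$ a martingale, with $U_\ell=T$ and $U_L=\hat Y_L$. The same argument with final length $n$ shows that the mean of $\hat Y_n$ is the sum in Lemma \ref{key}.

Given generation $n$, the number $\hat Y_{n+1}$ is fixed, and the variance of $U_{n+1}$ is at most $\hat Y_{n+1}Z^{1-(n+1)/L}U_n/M$. Put $U=Z^{1-\ell/L}\ge T$, and stop the martingale when $|U_n-T|$ first exceeds $\epsilon U$. Before that time $U_n\le2U$, so the stopped martingale has variance at most $2LKU^2/M$. Chebyshev's inequality concludes.
\end{proof}

Since $Y\ge Z/2$, Theorem \ref{t1}(i) follows. Taking the median of $O(\ln L)$ runs makes the failure probability smaller than any prescribed power of $1/L$.

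To reach the ideal exponent, we show that $X(u)$ has only logarithmically many significant coordinates. Fix $0<n<L$. Let $\xi_1^2\ge\xi_2^2\ge\dots$ be the eigenvalues of $\Xi=B_n^{-1/2}J_nG_nJ_n^{\sf T}B_n^{-1/2}$, with $\xi_j\ge0$.

\begin{lemma}\label{sv}
$\xi_1\le CL$ and $\sum_{j\ge3}\xi_j\le C\ln L$.
\end{lemma}

\begin{proof}
The first bound follows from $B\ge\mu$ and $\|J_n\|\le C$. For the second, pad $J_n$ with zeros to an $L\times L$ matrix. As a quadratic form, $B_n^{-1}$ is at most the corresponding block of $G$. Hence the $\xi_j$ are bounded by the singular values of $G^{1/2}J_nG^{1/2}$. Let $G_\perp$ be $G$ with its zero mode removed. Replacing $G$ by $G_\perp$ is a change of rank at most two, so it suffices to bound the trace norm of $G_\perp^{1/2}J_nG_\perp^{1/2}$.

By (\ref{J}), $J_n$ is the integral against $e^{-t}\rho(dt)$ of two matrices of rank one. Each of their factors is a sequence $g=(1,e^{-t},e^{-2t},\dots)$ laid along an arc. With $\bar t=\min(t,1)$ and $|k|\le\pi$, its Fourier transform is at most $C/(\bar t+|k|)$ in modulus. Thus
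$$\ip{g}{G_\perp g}\le\frac CL\sum_{k\ne0}\frac{|k|^{-\sigma}}{(\bar t+|k|)^2}\le C\min(1/\bar t,L)^{1+\sigma}.$$
The trace norm is at most twice the integral of this bound against $e^{-t}\rho(dt)$. The ranges $t<1/L$ and $t>1$ contribute $O(1)$, and the range between them contributes $O(\int_{1/L}^1dt/t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $\eta<1$. Put $\theta=\eta/(2+2\omega)$.

\emph{Confinement.} Let $X_j\in\mathbb R^d$ be the coordinates of $X$ in an eigenbasis of $\Xi$, and $\gamma_j=\xi_j+\xi_j^2$. Directions with $\xi_j=0$ have $X_j(u)=0$ and are omitted. Take $\ell=0$ and $\psi=\beta^{-1/2}G_nJ_n^{\sf T}B_n^{-1/2}\zeta$ in Lemma \ref{key}. Expanding the square gives, for every real $\zeta$,
$$\sum_{u\in S^n}w(u)\,e^{\ip{\zeta}{X(u)}}\le Ke^{\ip{\zeta}{\Xi\zeta}/2}.$$
Average this over independent centered Gaussian components of $\zeta_j$ with variance $1/(2\gamma_j)$. Writing $Q(X)=\sum_j|X_j|^2/\gamma_j$, we obtain
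$$\sum_uw(u)\,e^{Q(X(u))/4}\le K\prod_j\Big(1-\frac{\xi_j^2}{2\gamma_j}\Big)^{-d/2}\le L^{C}.$$
The last step uses $\xi_j^2/\gamma_j\le\min(1,\xi_j)$ and Lemmas \ref{det} and \ref{sv}. Hence, for a large enough constant $C_1$, the ellipsoid $\cE=\{Q\le C_1\ln L\}$ satisfies
\begin{equation}\label{out}
\sum_{u:\,X(u)\notin\cE}w(u)\le1/K .
\end{equation}

\emph{The grid.} Fix $0<\Delta\le1$. Define $\bar X$ by rounding each component of $X_j$ toward zero to a multiple of $\Delta$, and by setting $\bar X_j=0$ whenever $\gamma_j<\Delta^2/(C_1\ln L)$. By Lemma \ref{sv}, only $O(\ln^2L)$ coordinates are retained.

Let $X\in\cE$. The discarded components would have been rounded to zero anyway, and $\bar X\in\cE$. The $O(\ln L)$ directions with $\xi_j\ge1$ contribute at most $C\Delta^2\ln L$ to $|X-\bar X|^2$. The others contribute at most
$$\Delta\sqrt d\sum_{\xi_j<1}|X_j|\le\Delta\Big(d\,Q(X)\sum_{\xi_j<1}\gamma_j\Big)^{1/2}\le C\Delta\ln L .$$
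We can therefore choose $\Delta$, independent of $L$, so that
\begin{equation}\label{round}
|X-\bar X|^2\le2\theta^2\ln L\quad\text{on }\cE .
\end{equation}

The table consists of the grid points with $Q\le2C_1\ln L$. Since $\sum_{i\in\mathbb Z}e^{-\Delta^2i^2/\gamma_j}\le1+4\gamma_j/\Delta^2\le(1+2\xi_j/\Delta^2)^2$, their number is at most
$$L^{2C_1}\prod_j(1+2\xi_j/\Delta^2)^{2d}.$$
This is polynomial in $L$ by Lemma \ref{sv}, and the points can be listed coordinate by coordinate.

Put $F=f+1/K$. At each point of the table, estimate $f$ by Lemma \ref{pop} with $\epsilon=1/(4K)$, using $\lambda^L$ in place of $Z$. With medians, this takes polynomial time. With probability at least $1-1/L$, it gives for all $n$ and all entries a value $\hat F\ge1/K$ with $cF\le\hat F\le CF$. Off the table set $\hat F=1/K$. The corrected weights are
$$W'(u)=W(u)\,\hat F(\bar X(u))\quad(0<n<L),$$
with $W'=W$ on complete configurations.

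\emph{Regularity.} We need a Harnack inequality of the type introduced in \cite{Wang}. The function $f(X)e^{|X|^2/2}$ is a positive sum of exponentials of linear forms, so it is log-convex. Write $X=(1-\theta)X'+\theta X''$. Since $f(X'')\le1$,
$$f(X)\le f(X')^{1-\theta}e^{|X-X'|^2/2\theta}.$$
Moreover $f^{1-\theta}\le K^\theta F$. By (\ref{round}), for $X\in\cE$ the values $F(X)$ and $F(\bar X)$ are thus within a factor $\Lambda=2(KL)^\theta$ of each other.

\emph{The two sums.} Split the prefixes of length $n$ according to whether $X(u)\in\cE$. Equations (\ref{marg}) and (\ref{two}) give $\sum wf\le1$ and $\sum wF\le2$. Using (\ref{out}) and $1/K\le\hat F\le C$ outside $\cE$, we find
\begin{align*}
\sum_{u\in S^n}W'(u)&\le C\Lambda\sum wF+C/K\le C\Lambda,\\
\sum_{u\in S^n}\frac{\pi(u)^2}{W'(u)}&\le C\Lambda\sum wf+C\le C\Lambda .
\end{align*}
For $n=L$ both sums are $O(1)$. By (\ref{tau}), $\tau\le CP^{-2}L^2\Lambda^2\le CP^{-2}L^{2+\eta}$ steps.
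\end{proof}

We next show that no initial bias survives, which is Theorem \ref{t1}(iii). Use the weights (\ref{W}), and let $N$ count the visits to complete configurations before the walk next reaches the empty prefix. Started from a complete configuration $s$, the mean number of visits to $s'$ is $W(s')$ times the resistance from the empty prefix to the longest common prefix of $s$ and $s'$. Summing over $s'$ and using $f\le1$,
$$\langle N\rangle_s=\sum_{n=1}^L\frac{\sum_vW(s_1,\dots,s_n,v)}{W(s_1,\dots,s_n)}\le2L ,$$
where $v$ runs over completions. By Markov's inequality and the Markov property, $N$ exceeds $N_0=4Lj$ with probability at most $2^{-j}$, whatever $s$.

Now run an excursion from the empty prefix and draw $i$ uniformly in $\{1,\dots,N_0\}$. Output the $i$th complete configuration visited if there is one, and otherwise start again. The mean number of visits to $s$ per excursion is proportional to $\pi(s)$. Truncation removes $(N-N_0)_+$ visits, which is also the number of visits followed by at least $N_0$ others. In expectation this is at most a fraction $2^{-j}$ of all visits, so the output is within $2^{-j}$ of $\pi$. An excursion lasts on average $2\sum_uW(u)/\sum_sW(s)\le CLK$ steps per visit to a complete configuration. Each sample therefore costs at most $CLKN_0$ steps on average, and we take $j=\lceil\log_2(1/\epsilon)\rceil$.

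It remains to count arithmetic operations. By (\ref{square}),
$$H_{n+1}(u,a)-H_n(u)=\frac{|a-h_{n+1}(u)|^2}{2(B_n^{-1})_{n+1,n+1}} .$$
A step thus requires only linear functionals of $J_nu$: the value $h_{n+1}(u)$ and, with the table, the retained coordinates of $X$.

To evaluate them we use a sum of exponentials \cite{BM}. Gauss quadrature for $\rho$, with $O(\ln L)$ nodes on each of $O(\ln L)$ dyadic intervals of $t$, reproduces (\ref{J}) to any prescribed inverse power of $L$. Each functional is then a precomputed combination of the $O(\ln^2L)$ running sums $\sum_{y\le n}e^{-t(n-y)}s_y$ and $\sum_{y\le n}e^{-ty}s_y$. These are updated when a spin is added and kept on a stack for deletions. The coefficients of $h_{n+1}$ and the numbers $K_n$ are obtained once, by Levinson's recursion, in $O(L^2\ln^2L)$ operations.

A sweep therefore costs $O(L\ln^2L)$ operations with the weights (\ref{W}), and $O(L\ln^4L)$ with the table. The quadrature alters $\ln W$ and $X$ by an arbitrarily high inverse power of $L$. This changes the sampled law by a relative error of the same kind, and our bounds only by constants; the factor $2$ in the definition of the table leaves room for it. For still smaller $\epsilon$, replace $\ln L$ by $\ln(L/\epsilon)$.

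The results have limits. The degree of the polynomial learning time in Theorem \ref{t2} grows with $q$ and $1/\eta$, and we do not claim that the table is practical at present sizes. Our bound lies below the fitted exponents $1.11$ and $1.05$ of \cite{RD}, but not below $0.89$; its advantage is that it holds for all $L$. Without a table, it reads $z\le1.49$ for $q=3$, $\sigma=0.6$. The walk bypasses the exponentially rare mixed-phase states and so does not measure interface tensions, and the two-dimensional model of \cite{RD} is not covered. On the other hand, the proofs use only that $S$ is a finite set of vectors of equal length. They apply unchanged, with $d$ in place of $q-1$, to other long-range ferromagnetic rings such as clock models.

\end{document}
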